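\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hull}{hull}

\title{\bf On the Noise Threshold of the Quantum Birkhoff Theorem with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unital quantum channel on $n\times n$ matrices need not be a mixture of unitary conjugations. Watrous proved in 2009 that it becomes one if it is applied with probability $1/(n^2-1)$ and is otherwise replaced by white noise. We determine the asymptotics of the largest probability $p_n$ for which this holds for every unital channel:
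\[
p_n=\frac{1+o(1)}{\ln n}.
\]
The mixtures are built from continuous maximum entropy distributions, following the approach of Leake and Vishnoi to representing a point in the convex hull of a manifold. Our main technical result is a uniform estimate for the covariance of such a distribution on the unitary group. Further consequences are:
1) the largest Frobenius ball of mixed unitary channels around white noise has radius $(1+o(1))/n$, where Watrous's theorem gives order $n^{-3}$,
2) a Grothendieck inequality for quadratic forms on the unitary group with an asymptotically sharp constant, and
3) a dimension-free threshold once a maximally mixed ancilla of $O(\log\log n)$ qubits is allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Mixtures of unitaries.}
By Birkhoff's theorem, every doubly stochastic matrix is an average of permutation matrices. The quantum counterpart of a doubly stochastic matrix is a \emph{unital channel}, which is a map on $n\times n$ matrices of the form
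\begin{equation}\label{eq:unital}
\Phi(X)=\sum_i K_iXK_i^*,\qquad \sum_iK_i^*K_i=\sum_iK_iK_i^*=I.
\end{equation}
It is \emph{mixed unitary} if $\Phi(X)=\E\,UXU^*$ for some random unitary $U$. These are the channels whose errors can be undone by measuring the environment \cite{GW03}. For $n=2$ all unital channels are mixed unitary, and for each $n\ge3$ some are not \cite{LS93}; see also \cite{MW09}. Passing to tensor powers does not repair this \cite{HM11}, and recognizing mixed unitary channels is NP-hard \cite{LW20}.

\paragraph{The noise threshold.}
Noise does repair it. Let $\Delta(X)=\Tr(X)I/n$ be the completely depolarizing channel, and put
\[
\Phi_p:=p\,\Phi+(1-p)\,\Delta .
\]
Watrous \cite{Wat09} showed that $\Phi_p$ is mixed unitary for all unital channels $\Phi$ when $0\le p\le 1/(n^2-1)$. It follows that the mixed unitary channels contain a ball around $\Delta$, just as the separable states contain a ball around the maximally mixed state \cite{GB02}. This ball enters the hardness proof of \cite{LW20}, and Kribs, Levick, Pereira and Rahaman \cite{KLPR24} extended the theorem to channels that fix an operator algebra. These works leave the following question open.
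\begin{center}
\emph{What is the largest $p=p_n$ such that $\Phi_p$ is mixed unitary for every unital channel $\Phi$?}
\end{center}
To our knowledge, Watrous's bound is the best one in the literature, and the order of magnitude of $p_n$ was not known.

\subsection{Our contributions}

\paragraph{The threshold.}
We prove that $1/p_n=\ln n+O(\ln\ln n)$; see Theorem~\ref{thm:main}. The positive half of this statement holds channel by channel: the admissible $p$ is bounded below in terms of the operator norm of one Gaussian matrix attached to $\Phi$ (Theorem~\ref{thm:instance}).

\paragraph{Maximum entropy rounding.}
The problem asks us to write a given point as the marginal of a measure on a nonconvex manifold. Leake and Vishnoi \cite{LV20} studied a canonical solution to problems of this kind, namely the measure closest in KL divergence to the invariant one. They showed that the Gaussian of Goemans and Williamson is such a measure, and they computed with the others through integrals over the unitary group and the simplex. Their results take as given that the point is in the interior of the convex hull. We use maximum entropy measures to \emph{prove} that it is. We compose two of them: one rounds $\Phi$ to a Gaussian matrix, and the other rounds a contraction to a unitary. The randomness added by the second is very nearly white noise (Proposition~\ref{prop:poisson}).

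\paragraph{Balls around white noise.}
We show that a unital channel within a constant relative error of $\Delta$ is mixed unitary (Theorem~\ref{thm:ball}). In the Frobenius norm, the mixed unitary channels and the unital channels turn out to have asymptotically the same inradius at $\Delta$ (Theorem~\ref{thm:frob}).

\subsection{Applications}

\paragraph{Quadratic optimization over the unitary group.}
For quadratic forms of mean zero on $\{\pm1\}^n$, the semidefinite relaxation has gap $O(\log n)$ \cite{NRT99,Meg01,CW04}, and this order is attained \cite{AMMN06}. For matrix variables, a logarithmic gap is known when the variable ranges over contractions \cite{Nem07,So11}, and a constant gap is known for bilinear forms in two unitaries \cite{NRV14}. We obtain the gap $(1+o(1))\ln n$ for Hermitian forms of mean zero in one unitary (Corollary~\ref{cor:groth}).

\paragraph{Small ancillas.}
The logarithm disappears if the unitary may also act on a maximally mixed ancilla of dimension $\lceil\ln n\rceil$ (Corollary~\ref{cor:ancilla}).

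\paragraph{Succinct representations.}
Below the threshold, our results verify the interiority hypothesis of \cite{LV20}. Hence $\Phi_p$ is the marginal of an exponential density on the unitary group with polynomially bounded parameters (Corollary~\ref{cor:maxent}).

\section{Preliminaries}

\paragraph{Notation.}
The space $M_n=\C^{n\times n}$ carries the inner product $\langle A,B\rangle=\Tr(AB^*)$, the Frobenius norm $\|\cdot\|$ and the operator norm $\|\cdot\|_\op$. The Euclidean norm of a vector is $|\cdot|$. We write $\mu$ for the Haar probability measure on $U(n)$. The symbols $c,c_1,c_2,c_3$ and the constants hidden in $O(\cdot)$ are positive and absolute. For $C\in M_n$ we set
\[
\tau_j(C):=\tfrac1n\Tr\big((C^*C)^j\big),\qquad \tau:=\tau_1,\qquad \sigma:=\sqrt{\tau_1\tau_3}.
\]
By Jensen's inequality, $\tau^2\le\tau_2$ and $\tau^2\le\sigma$.

\paragraph{Channels as forms.}
Let $\Ad_K(X)=KXK^*$. To a map $\Phi=\sum_it_i\Ad_{K_i}$ with real $t_i$ we attach the Hermitian form
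\[
\Phi[A]:=\sum_it_i\,|\langle K_i,A\rangle|^2,\qquad A\in M_n .
\]
The matrix of this form is the Choi matrix of $\Phi$. Map and form determine each other, and the map is completely positive exactly when the form is positive semidefinite \cite{Choi75}. We identify the two. Thus eigenvalues, the order $\preceq$, the inner product and the Frobenius norm of maps all refer to Choi matrices. For example, $\Delta[A]=\|A\|^2/n$, and $\Delta=\int\Ad_U\,d\mu(U)$.

\paragraph{Convex sets.}
Let $\cD$ be the set of unital channels, let $\Omega=\{\Ad_U:U\in U(n)\}$, and let $\cK=\hull(\Omega)\subseteq\cD$. The set $\cK$ is compact and contains $\Delta$. Let $\cV$ be the real space of maps $\Xi$ as above with $\Xi(I)=0$ and $\Tr\Xi(X)=0$ for all $X$. Differences of unital channels lie in $\cV$. We measure relative error by
\[
\|\Xi\|_\Delta:=\min\{t\ge0:-t\Delta\preceq\Xi\preceq t\Delta\}=n\max_{\|A\|=1}|\Xi[A]|,
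\]
and we put $\cB=\{\Xi\in\cV:\|\Xi\|_\Delta\le1\}$. Note that $\Delta+\cB\subseteq\cD$.

\paragraph{Results that we quote.}
Besides Watrous's theorem and the basic representation theory of $U(n)$, our theorems rely on the following two facts.

\begin{theorem}[{Haagerup--Thorbj\o rnsen \cite[Theorem 3.3]{HT99}}]\label{thm:HT}
Let $K_i$ satisfy \eqref{eq:unital}. Let $Z_i$ be independent $N\times N$ matrices with independent centered complex Gaussian entries of variance $1/N$, and let $S=\sum_iK_i\otimes Z_i$. For $0\le t\le N/2$ we have $\E\exp(tS^*S)\preceq\exp(4t+4t^2/N)\,I$.
\end{theorem}

\begin{theorem}[Linear statistics of Haar unitaries \cite{DDN03,Mec08}]\label{thm:CLT}
Let $A^{(n)}\in M_n$ have $\|A^{(n)}\|=1$, and let $U\sim\mu$. As $n\to\infty$, the variable $\sqrt n\operatorname{Re}\langle U,A^{(n)}\rangle$ converges in law to a centered normal variable of variance $1/2$.
\end{theorem}

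\section{The maximum entropy framework}\label{sec:framework}

In the framework of \cite{LV20}, one prescribes the expectations of some statistics and minimizes the KL divergence to a base measure. By duality, the minimizer is the feasible density whose logarithm is an affine function of those statistics. We use two instances in which it is explicit.

\paragraph{From a channel to a matrix.}
Take Lebesgue measure on $M_n$ and prescribe $\E\Ad_G=\Phi$. The solution is Gaussian (on the span of the $K_i$, if $\Phi$ is singular). This is the complex version of the characterization of the Goemans--Williamson measure in \cite{LV20}.

\begin{definition}[\bf Gaussian matrix of a channel]
For $\Phi$ as in \eqref{eq:unital}, let $G_\Phi=\sum_ig_iK_i$ with independent standard complex Gaussians $g_i$. Define $\Lambda(\Phi):=\E\|G_\Phi\|_\op^2$.
\end{definition}

\paragraph{From a contraction to a unitary.}
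Let $\|C\|_\op<1$. Take $\mu$ as the base measure and prescribe $\E\,U^{\otimes k}=C^{\otimes k}$ for all $k\ge1$.

\begin{definition}[\bf Poisson kernel]\label{def:poisson}
Let $D=(I-C^*C)^{1/2}$ and $D_*=(I-CC^*)^{1/2}$. We write $P_C$ for the law of
\begin{equation}\label{eq:mobius}
U=C+D_*V(I+C^*V)^{-1}D=C+\sum_{k\ge0}(-1)^kD_*V(C^*V)^kD,\qquad V\sim\mu .
\end{equation}
\end{definition}

The matrix $U$ is unitary. Indeed, given $x\in\C^n$, put $z=(I+C^*V)^{-1}Dx$. Since $D_*C=CD$, the block matrix $\left(\begin{smallmatrix}C&D_*\\ D&-C^*\end{smallmatrix}\right)$ is unitary. It maps $(x,Vz)$ to $(Ux,z)$, and so $|Ux|=|x|$.

The measure $P_C$ has density $\det(I-C^*C)^n/|\det(I-C^*U)|^{2n}$ \cite{Hua63}. The logarithm of this density is a constant plus $2n\operatorname{Re}\sum_{k\ge1}\Tr((C^*U)^k)/k$, which has the form required by duality. So $P_C$ is the maximum entropy solution, a fact due to Mello, Pereyra and Seligman \cite{MPS85}. These variational descriptions explain our choice of the two measures. The estimates below use only their explicit forms.

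\section{Formal statement of our results}

\subsection{Mathematical results}

\begin{theorem}[\bf Noise threshold]\label{thm:main}
Let $p_n=\max\{p\in[0,1]:\Phi_p\in\cK\text{ for all }\Phi\in\cD\}$. For all sufficiently large $n$,
\[
\ln n-3\ln\ln n-4\ \le\ \frac1{p_n}\ \le\ \ln n+O(1).
\]
\end{theorem}

The right-hand inequality follows from the next theorem and the bound $\Lambda(\Phi)\le\ln n+2$ of Lemma~\ref{lem:gauss}.

\begin{theorem}[\bf Threshold for a given channel]\label{thm:instance}
There is a constant $c_3$ such that $\Phi_p\in\cK$ for all $n$, all $\Phi\in\cD$ and all $0\le p\le1/(\Lambda(\Phi)+c_3)$.
\end{theorem}

Watrous's theorem gives $\Delta+(n^2-1)^{-1}\cB\subseteq\cK$. We remove the dependence on $n$.

\begin{theorem}[\bf Dimension-free ball]\label{thm:ball}
There is a constant $c>0$ such that $\Delta+c\,\cB\subseteq\cK$ for all $n$.
\end{theorem}

\begin{theorem}[\bf Largest Frobenius ball]\label{thm:frob}
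Let $r_n$ be the largest $r$ such that $\Delta+\Xi\in\cK$ for all $\Xi\in\cV$ with $\|\Xi\|\le r$. Then $nr_n\to1$.
\end{theorem}

\begin{remark}
We do not determine $p_n$ for any individual $n\ge3$, nor the second-order term of $1/p_n$. We have not optimized the absolute constants.
\end{remark}

\subsection{Applications}

\begin{corollary}[Grothendieck inequality on $U(n)$]\label{cor:groth}
Let $Q$ be a Hermitian form on $M_n$ with $\int Q(U)\,d\mu(U)=0$. If the $K_i$ satisfy \eqref{eq:unital}, then
\[
\sum_iQ(K_i)\le(\ln n+O(1))\max_{U\in U(n)}Q(U).
\]
For large $n$, no factor smaller than $\ln n-3\ln\ln n-4$ is valid.
\end{corollary}

\begin{corollary}[Small ancillas]\label{cor:ancilla}
Let $\Delta_N$ be the completely depolarizing channel on $M_N$. If $\Phi\in\cD$ and $0\le p\le1/(c_3+7+2N^{-1}\ln n)$, then $\Phi_p\otimes\Delta_N$ is mixed unitary.
\end{corollary}

In particular, for $p=1/(c_3+9)$ and $N=\lceil\ln n\rceil$, one can implement $\Phi_p$ by attaching the state $I/N$, applying a random unitary and discarding the ancilla. So at this constant value of $p$, the channel $\Phi_p$ is factorizable in the sense of \cite{HM11}.

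\begin{corollary}[Succinct representation]\label{cor:maxent}
Let $\Phi\in\cD$, $0<\delta<1$ and $0\le p\le(1-\delta)p_n$. Then $\Phi_p=\int\Ad_U\,\nu(U)\,d\mu(U)$ for a probability density $\nu(U)\propto e^{-\langle Y,\Ad_U\rangle}$ with $\|Y\|\le\mathrm{poly}(n,1/\delta)$.
\end{corollary}

\section{Technical overview}

\subsection{Proof overview: constructing the mixture}

We first recall the argument on the cube \cite{NRT99,Meg01,CW04}. One samples a Gaussian vector with the desired covariance, divides it by about $\sqrt{\log n}$ so that it lies in $[-1,1]^n$, and rounds its coordinates independently. The last step changes only the diagonal of the second moment matrix.

The first two steps carry over to matrices and produce a contraction $C$, as in \cite{Nem07,So11}. The difficulty is the last step. Every contraction is the average of two unitaries, but rounding in this way adds a rank-one form, whereas we may add only a multiple of $\Delta$. We need the added randomness to be spread evenly over all $n^2$ directions, and for this we maximize entropy. The covariance of $P_C$ is close to
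\[
A\ \mapsto\ \frac{1+\tau(C)}n\,\|D_*AD\|^2 .
\]
Expressions of this kind are known in scattering theory as Hauser--Feshbach formulas and arise there from large-$n$ expansions \cite{BB96}. We need a bound that is uniform in $A$ and allows singular values of $C$ arbitrarily close to $1$. We get it by expanding \eqref{eq:mobius} in hook characters (compare \cite{FK07}) and bounding each term by an integral over the simplex.

The terms of this covariance that are quadratic in $C$ average to a multiple of $\Delta$, because $\Phi$ is unital. The other terms are of higher order. Hence the error is small relative to the signal when $\Phi-\Delta\in\cB$, and a separation argument turns this into Theorem~\ref{thm:ball}. The ball of that theorem then absorbs the error for every other channel.

\subsection{Proof overview: the matching example}

Take diagonal $K_i$ spanning a random subspace $E$ of polylogarithmic dimension. White noise puts only one unit of variance on the whole diagonal. So in any unitary decomposition of $\Phi_p$, the diagonal of $U$ is typically within distance $O(1)$ of $E$. Every vector of $E$ has many coordinates that are about $\sqrt{\ln n}$ times its root mean square, while the entries of $U$ are bounded by $1$. This forces $p\le(1+o(1))/\ln n$. Confining a bounded vector near a subspace of peaked vectors is also the mechanism behind the lower bound of \cite{AMMN06} for the cube.

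\section{Second moments of the Poisson kernel}

\begin{proposition}[Covariance of $P_C$]\label{prop:poisson}
Let $n\ge8$, $\|C\|_\op<1$ and $\tau(C)\le1/4$. For $U\sim P_C$ and every $A\in M_n$,
\[
\left|\,\E|\langle U,A\rangle|^2-(1+n^{-2})|\langle C,A\rangle|^2-\frac{1+\tau(C)}n\|D_*AD\|^2\right|
\le c_1\big(\sigma(C)+n^{-2}\big)\frac{\|A\|^2}{n}.
\]
\end{proposition}

We begin with two lemmas. In both, $\psi$ is a uniformly random unit vector in $\C^n$.

\begin{lemma}[Moments on the sphere]\label{lem:sphere}
If $\|M\|_\op\le1$, then $\displaystyle\E|M\psi|^{2j}\le\prod_{i=0}^{j-1}\frac{n\tau(M)+i}{n+i}$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n\in[0,1]$ be the eigenvalues of $M^*M$. The vector $(|\psi_a|^2)_a$ is uniform on the simplex, with moments $\E\prod_a|\psi_a|^{2\alpha_a}=(n-1)!\prod_a\alpha_a!/(n-1+\sum_a\alpha_a)!$; see \cite[Section 7.1]{LV20}. Hence $\E|M\psi|^{2j}=h_j(x)/\binom{n+j-1}{j}$, where $h_j$ is the complete homogeneous symmetric polynomial. We have
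\[
\sum_{j\ge0}h_j(x)t^j=\exp\Big(\sum_{r\ge1}\frac{t^r}r\sum_ax_a^r\Big)
\]
and $\sum_ax_a^r\le n\tau(M)$. So $h_j(x)$ is at most the coefficient of $t^j$ in $(1-t)^{-n\tau(M)}$, which gives the claim.
\end{proof}

\begin{lemma}[Terms of the series]\label{lem:hook}
For $B,M\in M_n$ and $n\ge2$, let $a_k=\int|\Tr(BV(MV)^k)|^2\,d\mu(V)$. Then:
\begin{enumerate}
\item $a_0=\|B\|^2/n$;
\item $a_1=\theta n^{-2}\big(\|B\|^2\|M\|^2+|\langle B,M\rangle|^2\big)$ for some $\theta$ with $|\theta-1|\le1/(n-1)$;
\item $a_k\le\sqrt2\,(k+1)\,\big(\E|M\psi|^{4k}\big)^{1/2}\,\|B\|^2/n$ for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le b\le\min(k+1,n)$, let $\pi_b$ be the irreducible polynomial representation of $GL_n$ whose highest weight is the hook $(k+2-b,1^{b-1})$. The expansion of a power sum in Schur functions reads
\[
\Tr\big((XV)^{k+1}\big)=\sum_b(-1)^{b-1}\Tr\big(\pi_b(X)\pi_b(V)\big).
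\]
Put $X=M+zB$ and differentiate at $z=0$. With $T_b=\partial_z\pi_b(M+zB)|_{z=0}$, Schur orthogonality gives
\begin{equation}\label{eq:hook}
(k+1)^2a_k=\sum_b\frac{\|T_b\|^2}{\dim\pi_b}.
\end{equation}
For $k=0$ this is (1). For $k=1$, the operators $T_1$ and $T_2$ are the restrictions of $B\otimes M+M\otimes B$ to the symmetric and antisymmetric subspaces, whose dimensions are $n(n\pm1)/2$. Since $\|T_1\|^2+\|T_2\|^2=2\|B\|^2\|M\|^2+2|\langle B,M\rangle|^2$, we get (2).

For (3), realize $\pi_b$ inside $(\C^n)^{\otimes(k+1-b)}\otimes\bigwedge^b\C^n$ as the representation generated by the unit highest weight vector $v=e_1^{\otimes(k+1-b)}\otimes(e_1\wedge\dots\wedge e_b)$. Let $W\sim\mu$ have columns $\psi_1,\dots,\psi_n$. By Schur's lemma,
\[
\frac{\|T_b\|^2}{\dim\pi_b}=\E\,|T_b\pi_b(W)v|^2 .
\]
By the product rule, $T_b\pi_b(W)v$ is a sum of $k+1$ tensors. In each of them, $B$ acts on one factor and $M$ acts on the others. By Hadamard's inequality, each has norm at most $|B\psi_{i_0}|\prod_{l=1}^k|M\psi_{i_l}|$ for some fixed indices $i_0,\dots,i_k$. Every column is distributed as $\psi$. So the inequalities of Minkowski and H\"older give
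\[
\frac{\|T_b\|^2}{\dim\pi_b}\le(k+1)^2\big(\E|B\psi|^4\big)^{1/2}\big(\E|M\psi|^{4k}\big)^{1/2}.
\]
Finally, $\E|B\psi|^4=(\|B\|^4+\|B^*B\|^2)/(n(n+1))\le2\|B\|^4/n^2$, and the sum in \eqref{eq:hook} has at most $k+1$ terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Assume $\|A\|=1$, and evaluate $\tau,\tau_3,\sigma$ at $C$. Put $B=DA^*D_*$ and $M=C^*$, so that $\|B\|=\|D_*AD\|\le1$ and $\|M\|^2=n\tau$. The series \eqref{eq:mobius} converges uniformly. Its terms are orthogonal in $L^2(\mu)$, because they have different degrees under $V\mapsto e^{it}V$. Therefore
\[
\E|\langle U,A\rangle|^2=|\langle C,A\rangle|^2+\frac{\|B\|^2}{n}+a_1+\sum_{k\ge2}a_k .
\]

We first treat $a_1$. Replacing $\theta$ by $1$ in Lemma~\ref{lem:hook} changes it by at most $2\tau/(n(n-1))$. Since $D_*CD=C-CC^*C$, we have $\langle B,M\rangle=x-y$, where $x=\langle C,A\rangle$ and $y=\langle CC^*C,A\rangle$. Now $|x|^2\le n\tau$, $|y|^2\le n\tau_3$ and $\tau_3\le\tau$, so $\big||x-y|^2-|x|^2\big|\le3n\sigma$. Thus
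\[
\Big|a_1-\frac{\tau\|B\|^2}{n}-\frac{|\langle C,A\rangle|^2}{n^2}\Big|\le\frac1n\Big(\frac{2\tau}{n-1}+3\sigma\Big).
\]

Next let $k\ge2$. As $\tau\le1/4$ and $n\ge8$, we have $(n\tau+i)/(n+i)\le(2+i)/(8+i)$. Lemma~\ref{lem:sphere} gives
\[
\E|M\psi|^{4k}\le\Big(\tau+\frac3n\Big)^4\ \prod_{i=4}^{2k-1}\frac{2+i}{8+i}=O(k^{-6})\Big(\tau+\frac3n\Big)^4 .
\]
By Lemma~\ref{lem:hook}, $\sum_{k\ge2}a_k=O((\tau+3/n)^2)/n$. Since $\tau^2\le\sigma$, all the errors are $O(\sigma+n^{-2})/n$.
\end{proof}

\section{Rounding a unital channel}

\subsection{The Gaussian step}

The moment bound below is the noncommutative Khintchine inequality with its sharp constant \cite{HT99,Buc01}, and the proof by integration by parts follows \cite{Tro18}. We run that proof with a general test function to get a constant additive error for $\Lambda$.

\begin{lemma}[Gaussian estimates]\label{lem:gauss}
Let $\Phi\in\cD$ and $G=G_\Phi$. Then:
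\begin{enumerate}
\item $\E\,GG^*=\E\,G^*G=I$ and $\E(GG^*)^2=\E(G^*G)^2=2I$;
\item $\E\,\tau_k(G)\le k!$ for all $k\ge1$;
\item $\Lambda(\Phi)\le\ln n+2$;
\item $\Lambda(\Phi\otimes\Delta_N)\le7+2N^{-1}\ln n$, and $\Lambda(\Delta)\le7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Wick's formula and \eqref{eq:unital}.

Write a singular value decomposition $G=\sum_a\sqrt{x_a}\,l_ar_a^*$, and let $d_{ab}=\sum_i|l_b^*K_ir_a|^2$. By \eqref{eq:unital}, the matrix $(d_{ab})$ is doubly stochastic. The identity $\E[g_if]=\E[\partial f/\partial\bar g_i]$ gives, for $k\ge1$,
\[
\E\Tr(GG^*)^k=\sum_{j=0}^{k-1}\sum_i\E\Tr\big(K_i(G^*G)^jK_i^*(GG^*)^{k-1-j}\big)=\E\sum_{a,b}d_{ab}\sum_{j=0}^{k-1}x_a^jx_b^{k-1-j}.
\]
So every polynomial $h$ satisfies
\begin{equation}\label{eq:stein}
\E\sum_ah(x_a)-nh(0)=\E\sum_{a,b}d_{ab}\int_0^1h'\big(tx_a+(1-t)x_b\big)\,dt .
\end{equation}
If $h'$ is convex on $[0,\infty)$, then the integral is at most $(h'(x_a)+h'(x_b))/2$, and hence
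\begin{equation}\label{eq:stein2}
\E\sum_a(h-h')(x_a)\le nh(0).
\end{equation}
Taking $h(x)=x^k$ proves (2) by induction. In particular, $\E\exp(\|G\|_\op^2/2)<\infty$.

A continuous function of polynomial growth is a limit of polynomials in the norm $\sup_{x\ge0}e^{-x/4}|f(x)|$, by Bernstein's weighted approximation theorem. Approximating $h'$ in this way extends \eqref{eq:stein} to all $h$ whose derivative is continuous and of polynomial growth. Now take
\[
h(x)=\int_0^\infty(x+s-L)_+^2\,e^{-s}\,ds,\qquad L=\ln(2n).
\]
Then $h'$ is convex, $(h-h')(x)=(x-L)_+^2$, and $h(0)=2e^{-L}=1/n$. So \eqref{eq:stein2} gives $\E(\|G\|_\op^2-L)_+^2\le1$. Therefore $\Lambda(\Phi)\le L+1$, which proves (3).

The Gaussian matrix of $\Phi\otimes\Delta_N$ is the matrix $S$ of Theorem~\ref{thm:HT}. With $t=N/2$, Jensen's inequality gives
\[
\E\|S\|_\op^2\le\frac1t\ln\E\Tr e^{tS^*S}\le6+\frac{2\ln(nN)}N\le7+\frac{2\ln n}N .
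\]
The case $n=1$ shows that $\Lambda(\Delta_N)\le7$ for every $N$.
\end{proof}

\subsection{Composing the two steps}

\begin{proposition}[Approximate rounding]\label{prop:round}
Let $n\ge8$, $\Phi\in\cD$ and $b\ge1$. Put $p=1/(\Lambda(\Phi)+4+b)$ and $q=(1+n^{-2})p$. There is an $R\in\cV$ such that
\[
\Phi_q+R\in\cK\qquad\text{and}\qquad\|R\|_\Delta\le c_2\Big(\frac pb+\frac1{n^2}\Big),
\]
where $c_2\ge1$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $G=G_\Phi$, and define
\[
w=\|G\|_\op^2+4\tau(G)+b,\qquad C=G/\sqrt w .
\]
Then $\|C\|_\op<1$, $\tau(C)\le1/4$ and $\E w=1/p$. Let $\widetilde\E f:=p\,\E[wf]$ denote expectation under the Gaussian law reweighted by $w$. The weight cancels the normalization in every quadratic statistic, so
\begin{equation}\label{eq:quad}
\widetilde\E\Ad_C=p\,\Phi,\qquad\widetilde\E\,CC^*=\widetilde\E\,C^*C=pI,\qquad\widetilde\E\,\tau(C)=p .
\end{equation}
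If $f\ge0$ is homogeneous of degree four, then $w\ge b$ gives
\begin{equation}\label{eq:quart}
\widetilde\E f(C)=p\,\E\big[f(G)/w\big]\le\frac pb\,\E f(G).
\end{equation}
Sample $C$ from the reweighted law, and then sample $U\sim P_C$. Let $\Psi\in\cK$ be the expectation of $\Ad_U$.

Fix $A$ with $\|A\|=1$, and write $\tau=\tau(C)$. We have $\|D_*AD\|^2=1-\alpha+\beta$, where
\[
\alpha=\|C^*A\|^2+\|AC^*\|^2,\qquad\beta=\|C^*AC^*\|^2=\langle CC^*A,AC^*C\rangle .
\]
Put $\gamma=\|CC^*A\|^2+\|AC^*C\|^2$. Then $0\le\beta\le\min(\alpha,\gamma/2)$. Also $\alpha\le\|CC^*A\|+\|AC^*C\|$, so $\tau\alpha\le\tau^2+\gamma/2$. Hence
\[
\big|(1+\tau)\|D_*AD\|^2-(1+\tau-\alpha)\big|=|\beta-\tau(\alpha-\beta)|\le\tau^2+\gamma .
\]
By \eqref{eq:quad}, $\widetilde\E(1+\tau-\alpha)=1-p$. By \eqref{eq:quart} and Lemma~\ref{lem:gauss},
\[
\widetilde\E(\tau^2+\gamma)\le\frac{6p}b,\qquad
\widetilde\E\,\sigma(C)\le\frac pb\sqrt{\E\tau_1(G)\,\E\tau_3(G)}\le\frac{\sqrt6\,p}b .
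\]
Averaging Proposition~\ref{prop:poisson} over $C$ now yields
\[
n\,\big|\Psi[A]-q\,\Phi[A]-(1-p)\Delta[A]\big|\le\frac{6p}b+c_1\Big(\frac{\sqrt6\,p}b+\frac1{n^2}\Big).
\]
Put $R=\Psi-\Phi_q$. It lies in $\cV$ as a difference of unital channels. Since $q-p\le n^{-2}$, it satisfies the stated bound.
\end{proof}

\section{Exact mixtures}

\subsection{The dimension-free ball}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $\Xi\in\cB$. Then $\Phi=\Delta+\Xi$ is a unital channel with $\Phi\preceq2\Delta$. So $\sqrt2\,G_\Delta$ has the law of $G_\Phi$ plus an independent centered Gaussian matrix. By Jensen's inequality and Lemma~\ref{lem:gauss}, $\Lambda(\Phi)\le2\Lambda(\Delta)\le14$.

Put $\rho=1/(18+4c_2)$, and fix $n_0\ge8$ with $c_2/n_0^2\le\rho/4$. For $n\ge n_0$, apply Proposition~\ref{prop:round} with $b=4c_2$. Then $q\ge p\ge\rho$, and
\begin{equation}\label{eq:half}
q\,\Xi+R\in\cK-\Delta\qquad\text{for some }R\in\tfrac q2\,\cB .
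\end{equation}
Let $\lambda$ be a linear functional on $\cV$, and choose $\Xi$ to maximize $\lambda$ over $\cB$. Since $\cB=-\cB$, \eqref{eq:half} gives
\[
\max_{\cK-\Delta}\lambda\ \ge\ q\lambda(\Xi)-\frac q2\lambda(\Xi)\ \ge\ \frac\rho2\max_{\cB}\lambda .
\]
The set $\cK-\Delta\subseteq\cV$ is compact and convex, so it contains $\frac\rho2\cB$. For $n<n_0$, it contains $n_0^{-2}\cB$ by Watrous's theorem.
\end{proof}

\subsection{General channels}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
For $n<8$, Watrous's theorem gives the claim as long as $c_3\ge48$. Let $n\ge8$, and apply Proposition~\ref{prop:round} with $b=1$. Put $\varepsilon=(c_2/c)(p+n^{-2})$. By Theorem~\ref{thm:ball}, $\Delta-R/\varepsilon\in\cK$. Therefore
\[
\Phi_{q/(1+\varepsilon)}=\frac{(\Phi_q+R)+\varepsilon(\Delta-R/\varepsilon)}{1+\varepsilon}\in\cK .
\]
Since $1/p=\Lambda(\Phi)+5\le n^2$, we have
\[
\frac{1+\varepsilon}q\le\frac1p+\frac{c_2}c\Big(1+\frac1{pn^2}\Big)\le\Lambda(\Phi)+5+\frac{2c_2}c .
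\]
Smaller values of the parameter are reached by mixing with $\Delta$.
\end{proof}

\subsection{The Frobenius ball}

A perturbation with small Frobenius norm has few large eigenvalues. We match them with a truncated density of the exponential form in Section~\ref{sec:framework}, and Theorem~\ref{thm:ball} takes care of the rest.

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
The map $\Xi=(\Delta-\Ad_I)/(n^2-1)$ lies in $\cV$ and has $\|\Xi\|=(n^2-1)^{-1/2}$. Moreover $(\Delta+t\Xi)[I]=1-t$, which is negative for $t>1$. Hence $r_n\le(n^2-1)^{-1/2}$.

For the other direction, fix $0<\delta<1$. Put $\kappa=c\delta/3$ and $r=\lceil\kappa^{-2}\rceil$. Suppose that for infinitely many $n$ there is a $\Xi_n\in\cV$ with $n\|\Xi_n\|\le1-\delta$ and $\Delta+(1-\delta)\Xi_n\notin\cK$. Let $A_1,\dots,A_r\in M_n$ be orthonormal eigenvectors of $n\Xi_n$ for its $r$ eigenvalues of largest modulus. The other eigenvalues have modulus at most $\kappa$. Along a subsequence, the first $r$ eigenvalues converge to some $\xi_1,\dots,\xi_r\in(-1,1)$. Define
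\[
f(z)=\min\Big\{T,\ \exp\sum_{i=1}^r\frac{\xi_i}{1+\xi_i}|z_i|^2\Big\},\qquad z\in\C^r .
\]
Reweight the standard complex Gaussian law by $f$ and normalize. As $T\to\infty$, its second moment matrix tends to $\diag(1+\xi_i)$. Fix $T$ so that the two are within $\kappa$ in operator norm. For $U\sim\mu$, put $\zeta_i=\sqrt n\,\langle U,A_i\rangle$ and
\[
\Psi_n=\frac{\E[f(\zeta_1,\dots,\zeta_r)\Ad_U]}{\E f(\zeta_1,\dots,\zeta_r)}\in\cK,\qquad R_n=\Delta+\Xi_n-\Psi_n\in\cV .
\]

Choose a unit matrix $A_{r+1}$, orthogonal to $A_1,\dots,A_r$, such that $\|R_n\|_\Delta$ is attained in the span of $A_1,\dots,A_{r+1}$. Define $\zeta_{r+1}$ in the same way. By Theorem~\ref{thm:CLT} and the Cram\'er--Wold device, $(\zeta_1,\dots,\zeta_{r+1})$ converges in law to a standard complex Gaussian vector. Since $\E|\zeta_i|^2=1$ agrees with the value for the limit, the variables $|\zeta_i|^2$ are uniformly integrable. As $f$ is bounded and continuous, the second moments reweighted by $f$ converge as well.

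Thus, on the span of $A_1,\dots,A_{r+1}$, the matrix of $n\Psi_n$ is within $\kappa+o(1)$ of $\diag(1+\xi_1,\dots,1+\xi_r,1)$. So is the matrix of $n(\Delta+\Xi_n)$. For large $n$ we get $\|R_n\|_\Delta\le3\kappa=c\delta$, and Theorem~\ref{thm:ball} gives
\[
\Delta+(1-\delta)\Xi_n=(1-\delta)\Psi_n+\delta\Big(\Delta+\frac{1-\delta}\delta R_n\Big)\in\cK .
\]
This is a contradiction. Hence $\liminf nr_n\ge(1-\delta)^2$ for every $\delta$.
\end{proof}

\section{A channel at the threshold}

In this section, $n$ is large, $\ell=\ln n$ and $k=\lceil\ell^2\rceil$. The next lemma is a standard net argument.

\begin{lemma}[Peaked subspace]\label{lem:peaked}
There are unit vectors $u_1,\dots,u_n\in\C^k$ with the following property. For every $x\in\C^k$, the vector $y=(\langle u_j,x\rangle)_{j\le n}$ has at least $k$ coordinates with $|y_j|^2\ge t|y|^2/n$, where $t=\ell-3\ln\ell-2$.
\end{lemma}

\begin{proof}
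Choose the $u_j$ independently and uniformly, and put $s=\ell-3\ln\ell$. For a fixed unit vector $x$, the number $|\langle u_j,x\rangle|^2$ is a coordinate of a uniform point of the simplex. So
\[
\Pr\big[k|\langle u_j,x\rangle|^2\ge s\big]=(1-s/k)^{k-1}\ge e^{-s-s^2/k}\ge\frac{\ell^3}{en}.
\]
By the Chernoff bound, this event occurs for at least $\ell^3/(2e)\ge k$ indices $j$, except with probability at most $\exp(-\ell^3/(8e))$. The unit sphere of $\C^k$ has an $\ell^{-2}$-net of size at most $(3\ell^2)^{2k}=\exp(O(\ell^2\ln\ell))$. With probability $1-o(1)$, the conclusion therefore holds at every point of the net. In that case every unit vector $x$ has $k$ indices with
\[
k|\langle u_j,x\rangle|^2\ge\big(\sqrt s-\sqrt k\,\ell^{-2}\big)^2\ge s-1 .
\]
Next, $\E\|\frac kn\sum_ju_ju_j^*-I\|^2\le k^2/n$. So with probability $1-o(1)$, every unit $x$ also satisfies $k|y|^2/n\le1+1/\ell$. The lemma follows because $(s-1)/(1+1/\ell)\ge s-2=t$.
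\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:instance} and Lemma~\ref{lem:gauss} give $1/p_n\le\ln n+2+c_3$.

For the other inequality, take the vectors of Lemma~\ref{lem:peaked}. For $i\le k$, let $K_i$ be the diagonal matrix whose $j$th diagonal entry is the $i$th coordinate of $u_j$. As the $u_j$ are unit vectors, these matrices define a unital channel $\Phi$. Identify diagonal matrices with vectors in $\C^n$, and let $E\subseteq\C^n$ be the span of the $K_i$. It consists of the vectors $y$ in the lemma.

Suppose that $\Phi_p=\E\Ad_U$ for a random unitary $U$. Write $\diag(U)=y+z$, with $y\in E$ and $z\in E^\perp\subseteq\C^n$. Summing $\Phi_p[A]$ over orthonormal bases of $E$ and of $E^\perp$ gives
\[
\E|y|^2\ge p\sum_i\|K_i\|^2=pn,\qquad\E|z|^2=(1-p)\frac{\dim E^\perp}n\le1 .
\]
Restrict $y=\diag(U)-z$ to $k$ coordinates supplied by the lemma. Since $|U_{jj}|\le1$, we obtain
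\[
\sqrt{kt/n}\;|y|\le\sqrt k+|z| .
\]
Taking $L^2$ norms gives $\sqrt{tp}\le1+k^{-1/2}$. As $t\le\sqrt k$, it follows that
\[
\frac1p\ge t\big(1-2k^{-1/2}\big)\ge t-2=\ln n-3\ln\ln n-4 .\qedhere
\]
\end{proof}

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor:groth}]
The rule $\lambda_Q(\sum_it_i\Ad_{K_i})=\sum_it_iQ(K_i)$ defines a linear functional on maps, and every linear functional arises in this way. The hypothesis on $Q$ says that $\lambda_Q(\Delta)=0$. Any $Q$ can be normalized in this way by subtracting a multiple of $\|\cdot\|^2$, whose functional is constant on $\cD$. By separation, $\Phi_p\in\cK$ if and only if $p\,\lambda_Q(\Phi)\le\max_UQ(U)$ for all normalized $Q$. So the best factor is exactly $1/p_n$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ancilla}]
The completely depolarizing channel on $M_{nN}$ is $\Delta\otimes\Delta_N$, so $\Phi_p\otimes\Delta_N=(\Phi\otimes\Delta_N)_p$. Now apply Theorem~\ref{thm:instance} and part (4) of Lemma~\ref{lem:gauss}.
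\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxent}]
We use the strong duality and bounding box theorems of \cite[Section 4.1]{LV20}. They concern a probability measure on a manifold $\Omega$ in a $d$-dimensional Hilbert space that is \emph{balanced}: every $\varepsilon$-ball centered in $\Omega$ has mass at least $\exp(-\mathrm{poly}(1/\varepsilon,d))$. They state that each point in the relative $\eta$-interior of $\hull(\Omega)$ is the mean of a density proportional to $e^{-\langle Y,\cdot\rangle}$ with $\|Y\|\le\mathrm{poly}(1/\eta,d)$.

Our $\Omega$ lies in a ball of radius $n$ in dimension $n^4$. It is therefore covered by $(1+2n/\varepsilon)^{n^4}$ balls of radius $\varepsilon$ centered in $\Omega$. By invariance of $\mu$, all such balls have the same mass, so the image of $\mu$ on $\Omega$ is balanced. This is the argument given in \cite{LV20} for projections.

We have $\Phi_p=(1-\delta)\Phi_{p/(1-\delta)}+\delta\Delta$, and the first channel on the right is in $\cK$. By Theorem~\ref{thm:ball}, $\Phi_p+c\delta\,\cB\subseteq\cK$. Since $\|\Xi\|_\Delta\le n\|\Xi\|$, the channel $\Phi_p$ lies in the relative $\eta$-interior of $\cK$ for $\eta=c\delta/n$.
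\end{proof}

\end{document}
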